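# A complexity dichotomy for colouring invariants of knots and links

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite quandle, and for every finite group, we determine the complexity of counting colourings of links and of knots in $S^3$. Each problem is either solvable in polynomial time or #P-complete, and we give explicit algebraic criteria. For example, counting homomorphisms from a knot group to $S_4$ is #P-complete. Unless FP = #P, this disproves Rowell's conjecture that solvable target groups are tractable.

## 1. Introduction

Let $Q$ be a finite quandle with translations $L_a(b)=a*b$. Put
$$\mathrm{Inn}(Q)=\langle L_a\rangle,\qquad \mathrm{Dis}(Q)=\langle L_aL_b^{-1}\rangle .$$
The quandle is *connected* if $\mathrm{Inn}(Q)$ is transitive. It is *affine* (or Alexander) if it is an abelian group with $a*b=(1-f)a+fb$ for an automorphism $f$. A union of conjugacy classes of a group is a quandle under $a*b=aba^{-1}$.

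A *colouring* of an oriented diagram assigns elements of $Q$ to its arcs, so that passing under an arc coloured $a$, at a crossing of sign $\varepsilon$, changes $b$ to $L_a^{\varepsilon}(b)$. The number $\mathrm{Col}_Q$ of colourings is a link invariant. For fixed $Q$, let $\mathrm{Link}(Q)$ and $\mathrm{Knot}(Q)$ be the problems of computing it from a link diagram and from a knot diagram. Both lie in #P. All reductions below are polynomial-time Turing reductions.

For a knot $K$ with group $\pi_K$ and meridian $m$, and an element $x$ of a finite group $G$, put
$$h_{G,x}(K)=\#\{\rho:\pi_K\to G \mid \rho(m)=x\}.$$

### Previous results

Affine quandles, and metabelian groups in the case of knots, are handled by classical linear algebra. Nilpotent groups give constant knot invariants [E1]. Rowell [R, Conjecture 3.2(b)] conjectured that homomorphisms from a link group to any fixed solvable group can be counted in polynomial time. Fish, Lisitsa and Stanovský [FLS] asked about the complexity of colouring by a fixed quandle.

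Krovi and Russell [KR] proved #P-completeness for links and certain classes of alternating groups. The strongest result for knots is due to Kuperberg and Samperton [KS]: $h_{G,x}$ is #P-complete when $G$ is nonabelian simple and $x\ne1$.

In 2026, Samperton and Weiß [SW] proved that counting homomorphisms to any nonabelian group is hard for arbitrary finitely presented source groups. Galindo's dichotomy [G] gives the same for closed 3-manifold groups. Neither treats knot or link groups. For knots the dividing line must be different, since $S_3$ is easy.

### New results

Write $Z_\infty(G)$ for the hypercentre of $G$, and $G''$ for its second derived subgroup.

**Theorem A.** $\mathrm{Link}(Q)$ is in FP if $Q$ is affine, and is #P-complete otherwise.

**Theorem B.** $\mathrm{Knot}(Q)$ is in FP if $\mathrm{Inn}(R)''\le Z_\infty(\mathrm{Inn}(R))$ for every maximal connected subquandle $R$ of $Q$. Otherwise it is #P-complete.

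**Theorem C.** Let $G$ be a finite group.

1. Counting homomorphisms from a link group to $G$ is in FP if $G$ is abelian, and is #P-complete otherwise.
2. Let $S$ be the smallest subnormal subgroup containing $x\in G$. Then $h_{G,x}$ is in FP if $S''\le Z_\infty(S)$, and is #P-complete otherwise.
3. Counting all homomorphisms from a knot group to $G$ is in FP if the condition in (2) holds for every $x$, and is #P-complete otherwise.

For example, the six transpositions of $S_4$ form a quandle that is hard for knots. The eight nonzero vectors of the symplectic plane $\mathbb F_3^2$, with $a*b=b+\langle a,b\rangle a$, form a connected quandle with inner group $SL_2(3)$. It is easy for knots and hard for links.

These results concern exact counting. We do not classify the decision problem, and for simple groups the almost parsimonious reduction of [KS] is finer than ours.

The main step is the following.

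**Theorem D.** Let $G$ be a finite group with trivial centre, generated by a conjugacy class $C$. Then $\mathrm{Link}(C)$ reduces to $\mathrm{Knot}(C)$.

### Method

We follow Bonatto and Stanovský [BS], who study the congruences of a quandle through normal subgroups of its displacement group. They compare two congruences attached to a normal subgroup $N$: the orbit relation $\mathcal O_N$, and the coarser relation $\mathrm{con}_N$ given by $L_aL_b^{-1}\in N$.

If two colourings of a *knot* agree on one arc and agree modulo $\mathrm{con}_N$, then they agree modulo $\mathcal O_N$. Along a chief series, this bounds the number of colourings of a knot with a given number of bridges. We show that the bound is sharp up to a constant. We then use the nearly extremal knots to build a tangle that joins two link components while acting on colourings as if they were still separate.

We use four results from the literature.

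- **[G, Theorem 1.1].** The Reshetikhin–Turaev invariant of a non-pointed modular category is #P-hard to compute from a surgery diagram. For the Drinfeld double of a finite group $D$, this invariant is $|\mathrm{Hom}(\pi_1M,D)|/|D|$. So $|\mathrm{Hom}(\pi_1M,D)|$ is #P-hard when $D$ is nonabelian.
- **[BG].** If $B$ is a symmetric matrix of positive integers of rank at least 2, then computing $\sum_\sigma\prod_{uv\in E(\Gamma)}B_{\sigma(u)\sigma(v)}$ from a graph $\Gamma$ is #P-hard.
- **[CCLL].** The sum $\sum_{y\in(\mathbb Z/n)^s}e^{2\pi i q(y)/n}$ is computable in polynomial time for quadratic integer polynomials $q$.
- **[JPSZ, Theorems 2.2 and 6.3].** A finite quandle is affine if its displacement group is abelian and semiregular and, for each $b$, the map $a\mapsto a*b$ takes all values in the orbit of $b$ equally often.

## 2. Links

If $Q$ is affine, colourings are the solutions of a linear system over a fixed finite abelian group, so they can be counted in polynomial time. It remains to prove hardness. Put $D=\mathrm{Dis}(Q)$.

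### 2.1 Simulating surgery

Consider an oriented diagram whose components are divided into two sublinks $\Lambda$ and $\Sigma$. A *labelling* assigns elements of $Q$ to the arcs of $\Lambda$ and elements of $D$ to the arcs of $\Sigma$, subject to the following rule. The *holonomy* of an arc labelled $a\in Q$ is $L_a$, and that of an arc labelled $d\in D$ is $d$. Passing under an arc of holonomy $g$ with sign $\varepsilon$ changes $a$ to $g^\varepsilon(a)$, and changes $d$ to $g^\varepsilon dg^{-\varepsilon}$.

Let $\ell_j$ be the composite of the maps $g^\varepsilon$ met in one trip round the $j$-th component of $\Sigma$. Let $Z(\Lambda,\Sigma)$ be the number of labellings with all $\ell_j=1$.

**Lemma 1.** Computing $Z(\Lambda,\Sigma)$ reduces to $\mathrm{Link}(Q)$.

*Proof.* Replace each of the $k$ components of $\Sigma$ by $2N$ parallel copies with alternating orientations. A cable coloured $(c_1,\dots,c_{2N})$ acts on strands passing under it by
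$$L_{c_1}L_{c_2}^{-1}\cdots L_{c_{2N-1}}L_{c_{2N}}^{-1}\in D.$$
So a colouring of the new link consists of a labelling together with, for each $j$, a tuple in $\mathrm{Fix}(\ell_j)^{2N}$ whose product is the label of a base arc of component $j$.

If $\ell_j\neq1$, there are at most $(|Q|-1)^{2N}$ such tuples. If $\ell_j=1$, there are $|Q|^{2N}(1/|D|+O(\theta^N))$ for a constant $\theta<1$. This holds because the steps $L_aL_b^{-1}$ of the corresponding random walk generate $D$ and include the identity.

A diagram of size $n$ has $2^{O(n)}$ labellings. Take $N$ to be a large constant multiple of $n$. Multiplying the number of colourings by $(|D|/|Q|^{2N})^k$ and rounding then gives $Z(\Lambda,\Sigma)$. ∎

By the Wirtinger presentation, $Z(\emptyset,\Sigma)=|\mathrm{Hom}(\pi_1M,D)|$, where $M$ is obtained by surgery on $\Sigma$ with the blackboard framing. Framings matter only modulo $|D|$ and can be adjusted by kinks. So [G] proves Theorem A when $D$ is nonabelian.

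### 2.2 Abelian displacement groups

Now let $D$ be abelian, written additively. All $L_a$ induce the same automorphism $f$ of $D$ by conjugation. Put $I=(1-f)D$ and $\Phi=\ker(1-f)$. Fix $a_0\in Q$ and put $d_a=L_aL_{a_0}^{-1}$. Then
$$d_{g(a)}=d_a+(1-f)g\qquad(g\in D).\tag{1}$$
Each $D$-orbit $O$ therefore determines a coset $\delta_O=d_a+I$, where $a\in O$, and a point stabiliser $D_O\le\Phi$.

Let $\widehat\Phi$ be the character group of $\Phi$. Define
$$\mathcal A=D/I\times\widehat\Phi,\qquad X=\{(O,\chi):\chi\in\widehat\Phi,\ \chi|_{D_O}=1\}.$$
Let $p:X\to\mathcal A$ send $(O,\chi)$ to $(\delta_O,\chi)$, and put $w(y)=|p^{-1}(y)|$. The support of $w$ contains $0$. It generates $\mathcal A$, because the $d_a$ generate $D$ and $\bigcap_O D_O=0$.

*If $w$ is constant, then $Q$ is affine.* Indeed, the equalities $w(\delta,\chi)=w(\delta,1)$ force every $D_O$ to be trivial. Each coset of $I$ belongs to equally many orbits, so by (1) the map $a\mapsto d_a$ takes all values in $D$ equally often. Since $a*b=(d_a-d_b)(b)$, the criterion of [JPSZ] applies.

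**Lemma 2.** Given a system of equations of the form $u-v+y-z=0$, counting the assignments $\sigma$ of elements of $X$ to the variables for which $p\sigma$ is a solution reduces to $\mathrm{Link}(Q)$.

*Proof.* Draw a disc for each variable. The boundaries of these discs will form $\Lambda$. Draw a large circle of $\Sigma$ for each equation.

For each occurrence $i$ of a variable $v(i)$ in an equation $e(i)$, with sign $\varepsilon_i$, pull a thin finger out of the disc. Clasp its tip with the large circle, with linking number $\varepsilon_i$, so that the signs alternate round the circle. Put a small circle of $\Sigma$ around each finger. Fingers may cross each other.

Consider a labelling counted by $Z(\Lambda,\Sigma)$. The condition at a small circle says that the two strands of its finger have equal holonomy. This property is preserved when the finger passes under anything, so it holds along the whole finger. Crossings between fingers therefore have no effect. The small circle moves both colours of the finger by an arbitrary element $g_i\in D$.

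At a clasp, the two colours of the finger differ by $\varepsilon_i$ times a label of the large circle. By (1), that label is fixed by $f$. So the large circle of an equation $e$ has a constant label $\mu_e\in\Phi$.

Thus $Z(\Lambda,\Sigma)$ counts the choices of base colours $a_v\in Q$, with orbits $O_v$, and of elements $\mu_e\in\Phi$ and $g_i\in D$, such that for all $v$ and $e$
$$\sum_{v(i)=v}\varepsilon_i\mu_{e(i)}\in D_{O_v},\qquad \sum_{e(i)=e}\varepsilon_i\big(d_{a_{v(i)}}+(1-f)g_i\big)=0 .$$
The second condition has $|D|^4/|I|$ solutions in its four $g_i$ if $\sum\varepsilon_i\delta_{O_{v(i)}}=0$, and none otherwise. For the first condition, sum over $a_v\in O_v$ and use
$$|O|\cdot[\mu\in D_O]=\frac{|D|}{|\Phi|}\sum_{\chi|_{D_O}=1}\chi(\mu).$$
Summing over $\mu_e$ now gives $|\Phi|$ if the characters satisfy equation $e$, and $0$ otherwise.

Hence $Z(\Lambda,\Sigma)$ is the required count, multiplied by $|D|/|\Phi|$ for each variable and by $|D|^4|\Phi|/|I|$ for each equation. Apply Lemma 1. ∎

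Given a graph, take a variable for each vertex. For each edge $uv$, take an equation $u-v+y-z=0$ with new variables $y,z$. The resulting count is the partition function of the matrix
$$B_{\xi\eta}=\sum_{y\in\mathcal A}w(y)\,w(y+p\xi-p\eta)\qquad(\xi,\eta\in X).$$
This matrix is symmetric, has positive entries, and has constant diagonal. If it has rank 1, all its entries are equal. By Cauchy–Schwarz, $w$ is then invariant under all translations by $p\xi-p\eta$. These generate $\mathcal A$, so $w$ is constant and $Q$ is affine. Otherwise [BG] gives #P-hardness. This proves Theorem A.

Theorem C(1) is the case $Q=G$. The orbits of an affine quandle have equal size, so the conjugation quandle $G$ is affine exactly when $G$ is abelian.

## 3. An equation with many solutions

Let $G$ be a finite group and let $C$ be the conjugacy class of $x$. Take a chief series $1=N_0<\dots<N_s=G$, and let $C_j$ be the image of $C$ in $G/N_j$.

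Call an orbit of $N_j$ on $C_{j-1}$ a *$j$-block*. It lies in one fibre of $C_{j-1}\to C_j$. Its size is $r_j=|V:C_V(x)|$, where $V=N_j/N_{j-1}$. Put
$$r=r_1r_2\cdots r_s.$$
By the Jordan–Hölder theorem, $r$ does not depend on the series.

Let $F=G*\langle t\rangle$ be the group of words in one variable with constants in $G$. Write $p(c)$ for the value of $p\in F$ at $t=c$.

**Proposition 3.** There is $p\in F$ such that $y=p(y)\,x\,p(y)^{-1}$ has at least $r$ solutions $y\in C$.

*Proof.* Put $f_p(c)=p(c)xp(c)^{-1}$. These maps $C\to C$ are closed under composition. Each induces a map on every $C_j$ and sends $j$-blocks into $j$-blocks. Call $p$ *good* if $f_p$ is injective on every $j$-block, for all $j$.

Suppose $p$ is good. Some iterate of $f_p$ is idempotent, and it is still injective on blocks. Its image in $C_{j-1}$ is a union of $j$-blocks and maps onto its image in $C_j$. So its image in $C$ has at least $r$ elements, and these are fixed points.

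It remains to find a good word. We use induction on $|G|$. Put $W=N_1$ and lift a good word for $G/W$ to $p\in F$. Let
$$U=\{q\in F: q(c)\in W\text{ for all }c\in C\}\trianglelefteq F.$$
For every $q\in U$, the map $f_{qp}$ is injective on $j$-blocks with $j\geq2$. We choose $q$ to handle the 1-blocks.

**Case 1: $W$ is nonabelian.** Let $Z=C_G(W)$, and let $c_1,\dots,c_n$ represent $C$ modulo $Z$. Words in the normal closure of $W$ in $F$ lie in $U$, and their values depend only on $c$ modulo $Z$. We claim that their values at $c_1,\dots,c_n$ fill $W^n$. This is a version of Maurer–Rhodes interpolation [MR].

The values form a subgroup of $W^n$ that projects onto every simple factor. If it is proper, then two of these projections differ by an isomorphism, by the Goursat–Ribet lemma [KS, Lemma 2.1]. The constant words show that both projections concern the same simple factor of $W$, at two points $c_i\neq c_k$, and that the isomorphism is the identity. Conjugating by $G$ gives the same equality for every simple factor of $W$. The words $twt^{-1}$ now give $c_i\equiv c_k\pmod Z$, a contradiction.

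All $W$-orbits on $CZ/Z$ have equal size, and $f_p$ maps each into a single orbit. By the claim, we can choose $q$ so that $f_{qp}$ maps each bijectively onto that orbit. Since $W\cap Z=1$, every 1-block embeds in $G/Z$. So $qp$ is good.

**Case 2: $W$ is abelian.** Let $\partial:F\to\mathbb ZF$ be the Fox derivative, defined by $\partial(ab)=\partial a+a\,\partial b$, $\partial G=0$ and $\partial t=1$.

For an abelian factor $V=N_j/N_{j-1}$ and $c\in C$, let $V_c$ be $V$ with $F$ acting through evaluation at $c$. It is a simple $F$-module. In $G/N_{j-1}$ we have $a(vc)=((\partial a)v)\,a(c)$ for $a\in F$ and $v\in V_c$. The block of $c$ is $\{vc: v\in(1-t)V_c\}$. Hence $f_p$ is injective on this block exactly when
$$(1-pxp^{-1})\,\partial p\ \text{ is injective on }(1-t)V_c.\tag{2}$$
This condition depends only on the isomorphism type of the module $V_c$.

Call $W_c$ *old* if it is isomorphic to some $(N_j/N_{j-1})_{c'}$ with $j\ge2$ and $c'\in C$. For old modules, every $qp$ with $q\in U$ satisfies (2). Let $M_1,\dots,M_n$ represent the isomorphism types of the other modules $W_c$. By Wedderburn's theorem, the image of $\mathbb ZF$ on $M_i$ is $E_i=\mathrm{End}_{k_i}(M_i)$, where $k_i$ is the field $\mathrm{End}_F(M_i)$.

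For $q\in U$, let $\Delta_i(q)\in E_i$ be the action of $\partial q$. Since $U$ acts trivially on $M_i$, the map $\Delta_i$ is a homomorphism, and $\Delta_i(aqa^{-1})=a\Delta_i(q)$. So its image is a left ideal.

Suppose this ideal is proper. Then it kills some $v\neq0$ in $M_i=W_c$. Let $P=\{a\in F:a(c)\in W\}$. The map $a\mapsto(\partial a)v$ is an $F$-equivariant homomorphism $P\to M_i$ that kills $U$. It sends $tc^{-1}$ to $v$, so it is onto. Thus $M_i$ is a chief factor of $F/U$.

But $F/U$ is a subdirect product of copies of $G/W$, through the evaluations at elements of $C$. Each of its chief factors is therefore a chief factor of one of these copies. So $M_i$ is old, a contradiction.

Each $\Delta_i$ is therefore onto. As an $F$-module, $E_i$ is a sum of copies of $M_i$, and the $M_i$ are pairwise non-isomorphic. So $U\to\bigoplus_iE_i$ is onto.

On $M_i$, the word $qp$ acts as $p$ does, and $\partial(qp)$ acts as $\Delta_i(q)+\partial p$. We may therefore prescribe the action of $\partial(qp)$ on all the $M_i$ at once. The operators $1-t$ and $1-pxp^{-1}$ have equal rank, because $t$ and $pxp^{-1}$ both act as elements of $C$. Choose $\partial(qp)$ to map $(1-t)M_i$ isomorphically onto a complement of $\ker(1-pxp^{-1})$. Then $qp$ satisfies (2). ∎

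## 4. Proof of Theorem D

Let $G\neq1$ have trivial centre and be generated by $C=x^G$. Let $r$ be as in Section 3.

### 4.1 Braids and states

Braids act on tuples of elements of $G$ by the moves $(g,h)\mapsto(ghg^{-1},g)$, which preserve the product of the entries. This action describes colourings if an upward strand coloured $c$ is recorded as $c$, and a downward one as $c^{-1}$.

We use the standard *pair moves* of the Conway–Parker argument [FV]. An adjacent pair $(y,y^{-1})$ can pass over other entries without changing anything. Winding it round an entry $u$ conjugates the pair by $u$ and changes nothing else. So a pure braid can conjugate the pair by any given word in the other entries, and this braid does not depend on the values of the entries.

A *state* is a tuple
$$(a,\ \bar a^{-1},\ c,\ z_1,w_1^{-1},\ \dots,\ z_b,w_b^{-1})$$
with all letters in $C$. Its *head* is $(a,\bar a,c)$, and the head is *balanced* if $a=\bar a$. The state is *paired* if $w_i=z_i$ for all $i$. For $W\trianglelefteq G$, it is *$W$-paired* if each $w_i$ is $W$-conjugate to $z_i$.

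A braid $\beta$ is *admissible* if it permutes the positions of $c,z_1,\dots,z_b$ in one cycle and fixes all other positions. The inverse of an admissible braid is admissible.

Given such a braid, join the positions of $z_i$ and $w_i$ at the top and at the bottom, for every $i$. The result is a *string link* $T(\beta)$: three arcs joining corresponding endpoints, with no closed components. Its third arc contains all braid strands except the first two.

The *colouring matrix* of a tangle counts its colourings with given bottom and top colours. Stacking tangles multiplies these matrices. For $T(\beta)$, the entry $(\eta,\eta')$ counts the paired states $s$ with head $\eta$ such that $\beta s$ is paired with head $\eta'$.

### 4.2 Matching upper and lower bounds

**Lemma 4.** Let $\beta$ be admissible, and consider the paired states $s$ with a given head.

(a) If $W$ is a minimal normal subgroup, at most $r^b$ of them have $\beta s$ $W$-paired.

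(b) If $H$ is a maximal subgroup, at most $(1-1/|C|)^b\,r^b$ of them have all $z_i\in H$ and $\beta s$ paired.

*Proof.* (a) Take a chief series with $N_1=W$. Suppose two of the states being counted agree modulo $N_j$, where $j\geq1$. Then their colourings of the braid agree modulo $N_j$.

Follow the third arc of $T(\beta)$. Its two colours are equal at the start. They remain $N_j$-conjugate at each undercrossing, because the colours of the overpassing strand agree modulo $N_j$. They remain so at each turning point, because $W\le N_j$.

So the two values of each $z_i$ lie in the same $j$-block. Each residue of $s$ modulo $N_j$ therefore has at most $r_j^b$ possible lifts modulo $N_{j-1}$. Multiplying over $j$ gives the bound.

(b) Choose $j$ with $N_{j-1}\le H$ and $N_j\not\le H$, so that $N_jH=G$. No $j$-block lies inside $H/N_{j-1}$, since otherwise $C\subseteq H$. In the count above we may thus replace $r_j$ by $r_j-1\le(1-1/|C|)r_j$. ∎

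**Lemma 5.** Let $b\ge|C|+1$. There is an admissible braid $\beta_b$, involving only the last $2b+1$ strands, that fixes at least $r^{b-|C|-1}$ tuples
$$(x,\ z_1,z_1^{-1},\dots,z_b,z_b^{-1})$$
in which $\{z_1,\dots,z_b\}=C$.

*Proof.* Let $z_1=x$, and let $z_2,\dots,z_{|C|+1}$ list $C$. Let the remaining $z_i$ range over the solutions in Proposition 3.

Choose any one of the positions of $c,z_2,\dots,z_b$. Its entry equals $uxu^{-1}$, where $u$ is a word in $z_2,\dots,z_b$ that is the same for all these tuples. Conjugate the pair $(z_1,z_1^{-1})$ by $u$ and move it immediately to the right of the chosen position. Exchange the two equal adjacent entries by a braid generator, and then undo the pair moves.

This braid fixes all our tuples, and it transposes the chosen position with that of $z_1$. Such transpositions generate the symmetric group on the $b+1$ positions. So some product of these braids is admissible. ∎

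### 4.3 Suppressing unbalanced heads

Let $\Pi$ be the group of pure braids $\gamma$ on $2b+3$ strands with the following property. For each $u\in G^{2b+1}$ there is $g\in G$ such that
$$\gamma(a,a^{-1},u)=(gag^{-1},ga^{-1}g^{-1},u)\quad\text{for all }a\in G.$$
It is normalised by the braids on the last $2b+1$ strands. It contains the pair moves that conjugate the first two entries by a word in the others.

It also contains the braid $\tau$ that takes strands 1 and 2 together once round strands 3 and 4. Put $\nu=a\bar a^{-1}$. If entries 3 and 4 are mutually inverse, then $\tau$ conjugates them by $\nu$ and changes nothing else.

For $\gamma\in\Pi$, the colouring matrix of $T(\gamma\beta_b)$ is the direct sum of a balanced part and an unbalanced part. The balanced part preserves $c$, because braids preserve the product of the entries. So it has one block for each $c\in C$.

Let $h_b$ be the number of paired tuples $(c,z_1,z_1^{-1},\dots)$ with given $c$ whose image under $\beta_b$ is paired. By conjugation symmetry, $h_b$ does not depend on $c$. Each balanced block is a sum of $h_b$ permutation matrices $P_g:a\mapsto gag^{-1}$. By Lemma 5,
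$$h_b\ge r^{b-|C|-1}.\tag{3}$$

**Lemma 6.** One can choose $\gamma_b\in\Pi$ so that the entries of the unbalanced part of $T(\gamma_b\beta_b)$ sum to $o(r^b)$ as $b\to\infty$.

*Proof.* Let $W$ be a minimal normal subgroup, and let $\mathcal P_W$ be the set of $W$-paired states. Let $\mathcal B_W$ be the set of paired states in which the $z_i$ generate $G$ and the normal closure of $\nu$ contains $W$. Put $\ell=\lfloor b/(|C|+1)\rfloor$. We claim that every $\Pi$-orbit $\Omega$ satisfies
$$|\Omega\cap\mathcal B_W|\le2^{-\ell}\,|\Omega\cap\mathcal P_W|.\tag{4}$$

Fix $\ell$ disjoint intervals of $|C|+1$ pairs, and let $s\in\mathcal B_W$. Each interval contains indices $i<j$ with $z_i=z_j=z$. Move the pairs between them out of the way. This gives four consecutive entries $z,z^{-1},z,z^{-1}$, of which the middle two form a pair.

The remaining entries among the last $2b+1$ still generate $G$. So, for any $g\in G$, we can conjugate the middle pair by $g$ and bring it to positions 3 and 4. Let $\alpha$ be the braid on the last $2b+1$ strands that performs all these moves. Then $\alpha^{-1}\tau\alpha\in\Pi$ conjugates $w_i$ and $z_j$ by $g^{-1}\nu g$, and fixes the other entries of $s$. By repeating this, we can conjugate $w_i$ and $z_j$ by any element of $W$.

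Since $Z(G)=1$ and $C$ generates $G$, no element of $C$ centralises $W$. So we can replace $w_i$ and $z_j$ by a $W$-conjugate different from $z$. We can do this independently in the $\ell$ intervals, since one entry of every pair stays untouched. This produces $2^\ell$ states of $\mathcal P_W$ in the orbit of $s$.

Each of these states determines $s$. In each interval either no pair or exactly two pairs are broken, and the first entry of the first broken pair is $z$. This proves (4).

Now choose $\gamma$ uniformly from the finite permutation group that $\Pi$ induces on states. For each $s$, the state $\gamma\beta_bs$ is uniform on an orbit. By (4) and Lemma 4(a), the expected number of paired $s$ with $\gamma\beta_bs\in\mathcal B_W$ is at most $2^{-\ell}|C|^3r^b$.

An unbalanced paired state either lies in some $\mathcal B_W$ or has all its $z_i$ in some maximal subgroup. Lemma 4(b), applied to $(\gamma\beta_b)^{-1}$, bounds the contribution of the second kind. So the expected sum of the unbalanced entries is
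$$O\big((2^{-\ell}+(1-1/|C|)^b)\,r^b\big)=o(r^b).$$
Choose $\gamma_b$ for which the sum is at most its expectation. ∎

### 4.4 The reduction

Let $E$ be the colouring matrix of the tangle that joins endpoints 1 and 2 at the bottom, joins them at the top, and has a straight third strand. Its entries from $(a,a,c)$ to $(a',a',c)$ equal 1, and all others are 0.

**Proposition 7.** There are a string link $T$ with colouring matrix $M$, a positive integer $\kappa$, and $\theta<1$ such that
$$(M/\kappa)^N=E/|C|+O(\theta^N).$$

*Proof.* First fix $b=|C|+1$. Let $c\in C$ and $g\in G'$. A conjugate of the tuple in Lemma 5 starts with $c$ and is fixed by $\beta_b$. Write $g$ as a word of exponent sum zero in its entries $z_i$. Let $\gamma\in\Pi$ conjugate the first pair by this word. Then the $c$-block of $T(\gamma\beta_b)$ is entrywise at least $P_g$. The monochromatic tuples show that every balanced block is entrywise at least the identity matrix.

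Stack these tangles for all $(c,g)$, and call the result $T_0$. Since $G=G'\langle x\rangle$, the group $G'$ is transitive on $C$. So the balanced blocks of $T_0$ have positive entries. They also have a common row and column sum $\kappa_0$.

Now let $T$ be $T_0$ stacked with $T(\gamma_b\beta_b)$ for large $b$, and put $\kappa=\kappa_0h_b$. By (3) and Lemma 6, we can fix $b$ so that the entries of the unbalanced part of $M/\kappa$ sum to less than 1. The powers of this part tend to zero exponentially.

Each balanced block of $M/\kappa$ is positive and doubly stochastic. Its powers therefore converge exponentially to the matrix with all entries $1/|C|$. ∎

Let $\Lambda$ be a link with $k$ components. Choose $k-1$ oriented bands that join them into a knot, and pull a further strand alongside each band. This gives a diagram of $\Lambda$, of polynomial size $n$, containing $k-1$ copies of the tangle with matrix $E$. Replacing these copies by string links produces a knot. Let $K_N$ be the knot obtained by using $N$ stacked copies of $T$ in each place.

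There are $2^{O(n)}$ colourings of the diagram outside these tangles. By Proposition 7,
$$\big(|C|/\kappa^N\big)^{k-1}\,\mathrm{Col}_C(K_N)=\mathrm{Col}_C(\Lambda)+O\big(2^{O(n)}\theta^N\big).$$
For $N$ a large constant multiple of $n$, rounding recovers $\mathrm{Col}_C(\Lambda)$. The tangle $T$ depends only on $(G,C)$, so the reduction takes polynomial time. This proves Theorem D.

## 5. Knots

### 5.1 Groups generated by one class

Let $G$ be generated by the conjugates of $x$.

If $Z\le G$ is central, then every homomorphism $\pi_K\to G/Z$ with $m\mapsto xZ$ lifts uniquely to one with $m\mapsto x$. Indeed, conjugation by an element depends only on its class modulo $Z$. So the Wirtinger relations determine the lift arc by arc, and the last relation is redundant. By iteration, the same holds for every normal subgroup $Z\le Z_\infty(G)$, and the lift is computable in polynomial time.

Let $l$ be the preferred longitude of $K$.

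**Proposition 8.**

(a) If $G''\not\le Z_\infty(G)$, then $h_{G,x}$ is #P-hard.

(b) If $G''\le Z_\infty(G)$, then for any fixed $H\le G$ one can count in polynomial time the homomorphisms $\rho$ with $\rho(m)=x$ and $\rho(l)\in H$.

*Proof.* (a) Let $\bar G=G/Z_\infty(G)$, and let $C$ be the class of $x$ in $\bar G$. By unique lifting, $h_{G,x}=\mathrm{Col}_C/|C|$. The group $\bar G$ has trivial centre, and $\mathrm{Dis}(C)=\bar G'$ is nonabelian. So $C$ is not affine. Apply Theorems A and D.

(b) Put $A=G'/G''$. A homomorphism to $G/G''$ with $m\mapsto x$ sends the arcs to elements $v_ix$, where $v_i\in A$ and $v_0=0$. The Wirtinger relations are homogeneous linear equations in the $v_i$. We can compute the order of their solution group $X$, and generators $\varphi_1,\dots,\varphi_s$, in polynomial time. Each $\varphi\in X$ lifts uniquely to $\rho_\varphi:\pi_K\to G$, and $q(\varphi)=\rho_\varphi(l)$ is computable in polynomial time.

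Since $G/G'$ is cyclic, $[G,G']=G'$. Thus $G'$ is the last term of the lower central series, and so it centralises $Z_\infty(G)$. In particular $G''$ is central in $G'$, and commutators give a biadditive map $A\times A\to G''$.

A Seifert surface expresses $l$ as a product of commutators of elements $u\in\pi_K'$. The image of each $\rho_\varphi(u)$ in $A$ is additive in $\varphi$. Hence $q(\varphi)=B(\varphi,\varphi)$ for a biadditive map $B:X\times X\to G''$. Writing $G''$ additively,
$$q\Big(\sum_i y_i\varphi_i\Big)=\sum_iy_i^2\,q(\varphi_i)+\sum_{i<j}y_iy_j\big(q(\varphi_i+\varphi_j)-q(\varphi_i)-q(\varphi_j)\big).$$
The map $(\mathbb Z/|G|)^s\to X$ given by $y\mapsto\sum y_i\varphi_i$ has fibres of equal size. Express the condition $q(\varphi)\in H$ as an average over the characters of $G''/(G''\cap H)$. The count becomes a bounded number of quadratic exponential sums, which [CCLL] evaluates. ∎

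### 5.2 Proof of Theorem B

Two connected subquandles that meet generate a connected subquandle. So the maximal connected subquandles partition $Q$. The colours used on a knot, or on a long knot, also generate a connected subquandle, and hence lie in one part $R$. Thus $\mathrm{Col}_Q(K)=\sum_R\mathrm{Col}_R(K)$.

Fix a part $R$ and an element $a\in R$. Put $G=\mathrm{Inn}(R)$ and $x=L_a$, so that $G$ is generated by the conjugates of $x$. Cut $K$ open to a long knot.

A colouring of the long knot starting with $a$ gives a homomorphism $\rho$ with $\rho(m)=x$. Conversely, $\rho$ determines such a colouring by propagation along the knot. The colouring closes up exactly when $\rho(l)$ fixes $a$ (compare [E2]). Therefore
$$\mathrm{Col}_R(K)=|R|\cdot\#\{\rho:\rho(m)=x,\ \rho(l)\in G_a\},$$
where $G_a$ is the stabiliser of $a$. Proposition 8(b) now gives the tractable half of Theorem B.

For the hard half, suppose $R$ violates the condition. Let $M_K$ be the $Q$-colouring matrix of the long knot $K$. Then
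$$\operatorname{tr}M_K=\mathrm{Col}_Q(K),\qquad M_KM_J=M_{K\#J}=M_JM_K.$$
So the matrices $M_K$ span a finite-dimensional commutative $\mathbb Q$-algebra. The indicator vector of $R$ is a common eigenvector, with eigenvalue $h_{G,x}(K)$. Hence $h_{G,x}$ extends to a homomorphism $h$ from this algebra to $\mathbb Q$.

Let $e$ be the primitive idempotent with $h(e)=1$. Write $e=\sum_jc_jM_{J_j}$, with fixed knots $J_j$ and rationals $c_j$. The matrix $(M_K-h_{G,x}(K))e$ lies in the maximal ideal of a finite-dimensional local algebra, so it is nilpotent. Taking traces gives
$$h_{G,x}(K)\cdot\operatorname{rank}e=\sum_jc_j\,\mathrm{Col}_Q(K\#J_j).\tag{5}$$
So $h_{G,x}$ reduces to $\mathrm{Knot}(Q)$, and Proposition 8(a) applies. ∎

### 5.3 Proof of Theorem C(2) and (3)

The subgroup $S$ is obtained from $G$ by repeatedly passing to the normal closure of $x$. It is therefore generated by the $S$-conjugates of $x$. The image of any $\rho$ with $\rho(m)=x$ is normally generated by $x$, so it lies in every term of this chain. Thus $h_{G,x}=h_{S,x}$, and (2) follows from Proposition 8.

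For (3), the total count is $\sum_xh_{G,x}$, which settles the tractable case. For the conjugation quandle $Q=G$, the matrix $M_K$ is diagonal with entries $h_{G,x}(K)$. The argument for (5) therefore reduces each $h_{G,x}$ to the total count. ∎
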